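# A CLASSIFICATION OF THE ADMISSIBLE STEPWISE PROCEDURES FOR MULTIPLE ENDPOINT PROBLEMS WITH ARBITRARY COVARIANCE

Claude

*Autonomous unpublished manuscript*

Hypotheses about $k$ normal means are tested simultaneously, and a procedure is judged by its expected numbers of false rejections and of false acceptances. Cohen and Sackrowitz [*Ann. Statist.* **33** (2005) 145–158] proved that step-up is inadmissible for this vector risk when the covariance matrix is intraclass and the hypotheses are $\mu_i=0$ against $\mu_i>0$. We construct a better procedure for every $k\ge2$ and every known positive definite covariance matrix. We then determine exactly which step-up, step-down and step-up-down procedures are admissible, for one-sided point nulls, one-sided composite nulls and two-sided alternatives. For point nulls none is admissible when $k\ge3$, even under independence. For composite nulls none is admissible when $k\ge4$, and the only admissible cases with $k=3$ are step-up and step-down for independent variables.

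*Key words and phrases.* Step-up procedure, step-down procedure, vector risk, inadmissibility, composite null hypothesis, Stein phenomenon.

## 1. Introduction

Suppose $Z\sim N_k(\mu,\Sigma)$, where $k\ge2$ and $\Sigma=(\sigma_{ij})$ is known and positive definite. Each of $H_1,\dots,H_k$ is to be accepted or rejected. We consider three problems, with parameter space $\Omega$.

- **Problem I.** $\Omega=[0,\infty)^k$, and $H_i:\mu_i=0$ is tested against $\mu_i>0$.
- **Problem II.** $\Omega=\mathbb R^k$, and $H_i:\mu_i\le0$ is tested against $\mu_i>0$.
- **Problem III.** $\Omega=\mathbb R^k$, and $H_i:\mu_i=0$ is tested against $\mu_i\ne0$.

The risk is the pair $(R_0,R_1)$ of expected numbers of false rejections and false acceptances. Inadmissibility for this risk implies inadmissibility for $R_0+bR_1$ for every $b>0$.

Cohen and Sackrowitz (CS) (2005b) showed that step-up is inadmissible in Problem I for intraclass $\Sigma$. Their proof depends on permutation invariance, and they exhibit a better procedure for $k=2$. CS (2007) extended the result to several other models, to two-sided alternatives and to other risks.

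The companion paper CS (2005a) shows that, in Problems I and II with intraclass $\Sigma$, the individual tests of step-up and step-down are admissible exactly when the correlation is nonnegative. It also shows that for $\Sigma=I$ step-down is a limit of Bayes procedures, and that both procedures are then admissible in Problem II if $k=2$. For Problem III, CS (2008) showed in a number of correlated models that the individual tests are inadmissible. That argument is unavailable under independence. Ghosh and Chakrabarti (2026) list as open the admissibility, under total loss, of two-sided step-down rules of the type of Gavrilov, Benjamini and Sarkar (2009) for three or more independent variables.

We settle all three problems for every $\Sigma$ and every step-up-down procedure with strictly increasing critical values. This family includes the procedures of Holm (1979), Hochberg (1988) and Benjamini and Hochberg (1995). Theorems 5.5 and 6.1 show that the following table lists all the admissible cases.

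| | $k=2$ | $k=3$ | $k\ge4$ |
|---|---|---|---|
| Problem I | step-down, if $\sigma_{12}\ge0$ | none | none |
| Problem II | step-up and step-down, if $\sigma_{12}\ge0$ | step-up and step-down, if $\Sigma$ is diagonal | none |
| Problem III | step-down, if $\sigma_{12}=0$ | none | none |

The first row contains the theorem of CS (2005b), and the last answers the question of Ghosh and Chakrabarti in the negative. CS (2005b) compared their result to Stein's phenomenon in estimation. The table shows that here too there is a critical dimension. For step-down with independent variables it is three for point nulls and four for composite nulls.

The better procedures constructed below are randomized and depend on $\Sigma$. We do not claim that they are admissible or that the gains are large.

Section 2 expresses domination through Laplace transforms. Section 3 gives a local modification which beats step-up in Problem I. Section 4 combines infinitely many such modifications when $k\ge3$. Section 5 treats the admissible one-sided cases, and Section 6 treats Problem III.

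## 2. Preliminaries

A procedure is described by $\psi=(\psi_1,\dots,\psi_k)$, where $\psi_i(z)$ is the probability of rejecting $H_i$. If $S$ is the set of indices of the false hypotheses at $\mu$, then

$$R_0(\psi,\mu)=\sum_{i\notin S}E_\mu\psi_i(Z),\qquad R_1(\psi,\mu)=\sum_{i\in S}E_\mu(1-\psi_i(Z)).$$

A procedure is *at least as good as* $\psi$ if neither component of its risk is ever larger. It is *better* if, in addition, one component is smaller somewhere. If no procedure is better, $\psi$ is admissible. Sets of Lebesgue measure zero in the sample space are ignored throughout.

The following family is due to Tamhane, Liu and Dunnett (1998).

**Procedure 2.1.** Fix $C_1<\dots<C_k$ and an order $r\in\{1,\dots,k\}$. Let $Z_{(1)}\le\dots\le Z_{(k)}$ be the ordered variables, with hypotheses $H_{(1)},\dots,H_{(k)}$. Rank $j$ *passes* if $Z_{(j)}>C_j$ and *fails* otherwise.

(i) If rank $r$ passes, let $j$ be the largest failing rank below $r$, with $j=0$ if there is none.

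(ii) If rank $r$ fails, let $j+1$ be the smallest passing rank above $r$, with $j=k$ if there is none.

(iii) Accept $H_{(1)},\dots,H_{(j)}$ and reject the rest.

Order $r=1$ is step-up and order $r=k$ is step-down. In Problem III the procedure is applied to the $|Z_i|$, with $C_1>0$. From now on $\psi$ denotes Procedure 2.1, and until Section 6 we consider only Problems I and II.

Let $f$ be the $N(0,\Sigma)$ density and put $\theta=\Sigma^{-1}\mu$. The density of $Z$ is $f(z)e^{\theta'z-\theta'\mu/2}$. A *perturbation* is a measurable function $d=(d_1,\dots,d_k)$ such that $d/f$ is bounded, $d_i\ge0$ where $\psi_i=0$, and $d_i\le0$ where $\psi_i=1$. Perturbations form a convex cone. For each of them,

$$\psi^*=\psi+\varepsilon d/f \tag{2.1}$$

is a procedure when $\varepsilon>0$ is small. Conversely, every procedure has this form with $\varepsilon=1$ and $|d_i|\le f$.

Let $\mu\in\Omega$, $\emptyset\ne J\subset\{1,\dots,k\}$ and $s=\pm1$. Call $(\mu,J,s)$ *compatible* if $s\mu_i\ge0$ for $i\in J$ and $s\mu_i\le0$ for $i\notin J$. Define the transforms and the *gain* of $d$ by

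$$\hat d_i(\mu)=\int e^{\theta'z}d_i(z)\,dz,\qquad G_d(\mu,J,s)=s\sum_{i\in J}\hat d_i(\mu).$$

Gains are evaluated only at compatible triples.

**Lemma 2.1.** *The procedure (2.1) is at least as good as $\psi$ if and only if $G_d\ge0$ at all compatible triples. In that case $\int d_i=0$ for every $i$, and $\psi^*$ is better than $\psi$ if some gain is positive.*

*Proof.* With $S=\{i:\mu_i>0\}$, the reductions in $R_0$ and $R_1$ are $\varepsilon e^{-\theta'\mu/2}$ times $G_d(\mu,S^c,-1)$ and $G_d(\mu,S,1)$, respectively, an empty sum being zero. Every compatible triple is a limit of triples of this kind. To see this, add a small positive number to the coordinates of $\mu$ in $J$ if $s=1$, and to those outside $J$ if $s=-1$. The assertions about risks now follow by continuity. Finally, $(0,\{i\},s)$ is compatible for both signs, which gives $\int d_i=0$. □

The *reflection* $1-\psi(-z)$ is Procedure 2.1 of order $k+1-r$ with critical values $-C_k<\dots<-C_1$. The function $-d(-z)$ is a perturbation of it, with gain $G_d(-\mu,J,-s)$. Hence reflection preserves admissibility in Problem II.

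We write $e_i$ for the coordinate vectors, $|\cdot|$ for the Euclidean norm, and $\mu_{-l}$ for $\mu$ with coordinate $l$ deleted. "Axis $m$" is the set of parameter points that are multiples of $e_m$. The letters $c$ and $K$ denote positive constants which may change from line to line. Put

$$\sigma_i=\sqrt{\sigma_{ii}},\qquad \rho_{ij}=\frac{\sigma_{ij}}{\sigma_i\sigma_j},\qquad u_i=\frac{\Sigma e_i}{\sigma_i},\qquad x_i=\frac{\mu_i}{\sigma_i}=\theta'u_i .$$

## 3. Local modifications and inadmissibility of step-up

Let $\delta=\frac1{10}\min\{1,C_2-C_1,\dots,C_k-C_{k-1}\}$. Call a number *low* if it is at most $C_1-1$ and *high* if it is at least $C_k+1$. We define two kinds of *corner of level $q$ for the pair $\{i,j\}$*. Each is a point $p$ with $p_i=p_j=C_q$.

- At an *up corner*, $r\le q\le k-1$, and $q-1$ of the other coordinates are low and $k-q-1$ are high.
- At a *down corner*, $2\le q\le r$, and $q-2$ of the other coordinates are low and $k-q$ are high.

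**Lemma 3.1.** *Within distance $\delta$ of an up corner, $\psi_i=\psi_j=1\{\min(z_i,z_j)>C_q\}$. Within distance $\delta$ of a down corner, $\psi_i=\psi_j=1\{\max(z_i,z_j)>C_q\}$.*

*Proof.* Near an up corner the pair occupies ranks $q$ and $q+1$. The ranks below $q$ fail, rank $q+1$ fails, and all higher ranks pass. Since $r\le q$, rejection begins at rank $q$ if that rank passes, and at rank $q+2$ otherwise. The second assertion follows by reflection. □

Fix $\kappa$ with $\max_{i\ne j}|\rho_{ij}|<\kappa<1$, and let $v_{ij}=u_i-\kappa u_j$. The $j$th coordinate of $v_{ij}$ is $\sigma_j(\rho_{ij}-\kappa)<0$. Choose $\gamma>0$ so that it is less than $-3\gamma$ for all $i\ne j$.

Given a corner $p$, let $\zeta=1$ if it is an up corner and $\zeta=-1$ if it is a down corner. For $h>0$ put $b=p+2\zeta\gamma h(e_i+e_j)$, and let $\chi_a$ be the uniform density on the ball of radius $\gamma h$ about $a$. The *local modification* $g=g^{p,h}$ has two nonzero components,

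$$g_i=\zeta(\chi_{b+\zeta hv_{ij}}-\chi_b),\qquad g_j=\zeta(\chi_{b+\zeta hv_{ji}}-\chi_b). \tag{3.1}$$

Choose $h_0>0$, independent of the corner, so that the three balls lie within $\delta$ of $p$ whenever $h\le h_0$.

On the ball about $b$, both $\zeta(z_i-C_q)$ and $\zeta(z_j-C_q)$ are positive. On each of the other two balls one of them is negative. By Lemma 3.1, $g$ is therefore a perturbation. Its transforms are

$$\hat g_i=\Lambda\,\varphi\big(h(x_i-\kappa x_j)\big),\qquad \hat g_j=\Lambda\,\varphi\big(h(x_j-\kappa x_i)\big), \tag{3.2}$$

where

$$\varphi(y)=\zeta(e^{\zeta y}-1),\qquad \Lambda=\int e^{\theta'z}\chi_b(z)\,dz\ge e^{\theta'p-\delta|\theta|}.$$

In particular $G_g=0$ if $J$ misses $\{i,j\}$ or if $\mu_i=\mu_j=0$.

**Lemma 3.2.** *There are $c_0,c_1>0$, independent of $p$ and of $h\le h_0$, with the following properties. Suppose $J$ meets $\{i,j\}$ and $(\mu_i,\mu_j)\ne(0,0)$.*

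(a) *$G_g>0$, except possibly when $\{i,j\}\subset J$ and $s=-\zeta$.*

(b) *If $h(|\mu_i|+|\mu_j|)\le c_0$, then in all cases $G_g\ge c_1h(|\mu_i|+|\mu_j|)\Lambda$.*

*Proof.* Let $y_i,y_j$ be the arguments of $\varphi$ in (3.2). By compatibility,

$$\begin{aligned} sy_i&=h(|x_i|+\kappa|x_j|) &&\text{if } i\in J,\ j\notin J,\\ s(y_i+y_j)&=h(1-\kappa)(|x_i|+|x_j|) &&\text{if } i,j\in J.\end{aligned}$$

Part (a) follows because $\varphi(y)$ has the sign of $y$ and $\zeta\varphi(y)\ge\zeta y$. Part (b) follows because $\varphi(y)=y+O(y^2)$ near zero. □

**Theorem 3.3.** *In Problem I let $r<k$, and let $\Sigma$ be arbitrary. For each pair choose an up corner and a local modification there, and let $d$ be their sum. Then $G_d>0$ at every compatible triple with $\mu\ne0$. In particular, (2.1) is better than $\psi$.*

*Proof.* Since $\mu\ge0$, the exceptional case of Lemma 3.2(a) forces $\mu_i=\mu_j=0$. So no term has negative gain. If $\mu\neq0$, some pair meets both $J$ and the support of $\mu$, and its term has positive gain. □

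The modification (3.1) is a local relative of the bivariate construction of CS (2005b, Section 5), which rearranges decisions along the lines on which $z_1+z_2$ is constant.

The next result uses the argument of Matthes and Truax (1967), as applied to intraclass matrices by CS (2005a).

**Theorem 3.4.** *If some $\sigma_{ij}$ is negative, then $\psi$ is inadmissible in Problems I and II, whatever its order.*

*Proof.* Take any corner for $\{i,j\}$. The $j$th coordinate of $u_i$ is negative, so $g_i$ can be constructed with $\kappa=0$ and a suitable $\gamma$. Set all other components equal to zero. The transform $\Lambda\varphi(hx_i)$ has the sign of $\mu_i$, and Lemma 2.1 applies. □

For step-up we can also allow ties among the critical values. The admissibility half of the following corollary adapts the local argument of CS (2005a, Theorem 4.1).

**Corollary 3.5.** *In Problem I, for any $\Sigma$, step-up with $C_1\le\dots\le C_k$ is admissible if and only if $C_1=C_k$.*

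*Proof.* If $C_q<C_{q+1}$, the proof of Theorem 3.3 works at level $q$, with $\delta$ defined from this gap alone.

Suppose all critical values equal $C$ and $G_d\ge0$. Put $A_{ij}=(\partial\hat d_i/\partial\mu_j)(0)$. We have $\hat d_i(0)=0$, so the inequalities on axis $j$ give $A_{ij}\le0$ for $i\ne j$ and $\sum_iA_{ij}\ge0$. Hence

$$\sum_i\sigma_i^{-1}\int(z_i-C)d_i\,dz=\sum_j\sigma_j\sum_i\rho_{ij}A_{ij}\ge\sum_j\sigma_j\sum_iA_{ij}\ge0 .$$

But $(z_i-C)d_i\le0$, and therefore $d=0$. □

## 4. Inadmissibility for three or more endpoints

Throughout this section $k\ge3$, $r\ge2$ and all $\sigma_{ij}\ge0$. Put $q=\min(r,k-1)$. Call an index $m$ *isolated* if $\sigma_{im}=0$ for all $i\ne m$. Two situations need special attention.

- In the *restricted case*, $r=k=3$ and $\Sigma$ is diagonal.
- In the *mixed case*, $r=k=3$ and exactly one index is isolated. We label it $3$.

In the restricted case we work in Problem I. In all other cases we work in Problem II, whose compatible triples include those of Problem I.

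A local modification of scale $h$ can lose only when $|\mu|$ is at least of order $1/h$. We offset such losses with modifications of ever smaller scale, placed ever farther out along a third coordinate. This suffices except near the isolated axes, where a correction with bounded support is added.

For each pair $\{i,j\}$, each $l\notin\{i,j\}$ and each $\tau=\pm1$, choose a corner $p$ for that pair, with $p_l$ high if $\tau=1$ and low if $\tau=-1$. For $\tau=1$ take a down corner of level $q$. For $\tau=-1$ take

- an up corner of level $q$, if $r<k$;
- a down corner of level $q$, if $r=k\ge4$;
- a down corner of level $3$, if $r=k=3$ and $\Sigma$ is not diagonal.

In the restricted case omit $\tau=-1$. Note that if some index is isolated, all these corners have level $q$, except in the mixed case.

The points $p+\tau ne_l$, $n\ge1$, are again corners, and we call them a *ray*. Decrease $h_0$ so that $2h_0\le c_0$, and define

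$$E=\sum_{\text{rays}}\ \sum_{n\ge1}w_n\,g^{\,p+\tau ne_l,\;h_n},\qquad w_n=\exp(-e^{3n}),\quad h_n=h_0e^{-n^2}. \tag{4.1}$$

The $n$th term is bounded by $Kw_ne^{kn^2}$ and is supported in $|z|\le n+K$. Thus $E$, and every subsum of (4.1), is a perturbation satisfying a bound of the form

$$|d(z)|\le K\exp(-ce^{3|z|}). \tag{4.2}$$

**Lemma 4.1.** *The following hold at compatible triples with $|\mu|$ sufficiently large.*

(a) *The negative gains among the terms of (4.1) add up to at least $-\exp(K|\mu|\sqrt{\log|\mu|})$.*

(b) *Fix $\eta>0$. If $|\theta_l|\ge\eta|\mu|$ and $J\ne\{l\}$, then some term on a ray in direction $\pm e_l$ has gain at least $|\mu_{-l}|\exp(c|\mu|\log|\mu|)$. Here $c$ and the required size of $|\mu|$ may depend on $\eta$.*

*Proof.* If $n^2\ge\log|\mu|$, then $2h_n|\mu|\le c_0$, and the $n$th term has nonnegative gain by Lemma 3.2(b). Each of the remaining terms has gain at least $-2e^{(n+K)|\theta|}$. This proves (a).

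For (b), choose a pair which avoids $l$, meets $J$, and contains an index maximizing $|\mu_m|$ over $m\ne l$. Take $\tau=\operatorname{sign}\theta_l$, which is $1$ in the restricted case. Take $n=\lfloor\frac13\log|\mu|\rfloor$. For large $|\mu|$ Lemma 3.2(b) applies, and

$$w_n\ge e^{-|\mu|},\qquad h_n\ge h_0e^{-(\log|\mu|)^2},\qquad \Lambda\ge e^{n\eta|\mu|-K|\mu|}.$$

Since $|\mu_i|+|\mu_j|\ge|\mu_{-l}|/\sqrt k$, the bound follows. □

Next we construct the correction.

**Lemma 4.2.** *There is a perturbation $F$ with bounded support, with $\int F_i=0$ for all $i$, and with the following properties.*

(a) *Let $m$ be isolated. If $|\mu|\to\infty$ in $\Omega$ and $\mu/|\mu|\to se_m$, then eventually*
$$s\hat F_m(\mu)\ge\exp(C_q\theta_m+2\delta|\theta_m|).$$

(b) *Let $m$ and $l$ be distinct isolated indices. On axis $l$,*
$$\mu_l\hat F_m(\mu)\le0,\qquad |\hat F_m(\mu)|\le\exp(C_q\theta_l+\delta|\theta_l|).$$

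(c) *Outside the mixed case, $F_i=0$ for every nonisolated $i$. In the mixed case, for $i=1,2$, we have $\hat F_i=-\hat E_i$ on axis $3$ and $\hat F_i=0$ on axis $3-i$.*

*Proof.* Let $m$ be isolated. We specify "positive" points, near which $H_m$ is accepted, and equally many "negative" points, near which it is rejected. Then $F_m$ is the corresponding signed sum of uniform densities on balls of radius $\delta/4$. Its transform is the signed sum of $e^{\theta'z}$ over the points, times a common factor between $1$ and $e^{\delta|\theta|/4}$.

Suppose first that $r<k$, so that $q=r$. Choose two other indices $i,j$ and a point $p$ with $p_m=p_i=p_j=C_r$, having $r-2$ low and $k-r-1$ high coordinates. Put

$$v=3\delta e_m-\tfrac12\delta(e_i+e_j).$$

Near $p+v$, coordinate $m$ has rank $r+1$, and ranks $r$ and $r+1$ fail. Near $p-v$, it has rank $r-1$, and ranks $r-1$ and $r$ pass. So we may take $p+v$ as the positive point and $p-v$ as the negative point. On an isolated axis $l\ne m$, the signed sum is $-2e^{C_q\theta_l}\sinh(\delta\theta_l/2)$ if $l\in\{i,j\}$, and zero otherwise. This gives (b).

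Suppose now that $r=k$, so that $q=k-1$. Put $U=C_k+1$, $L=C_1-1$ and

$$a_1=C_{k-1}+3\delta,\quad a_2=C_{k-2}+3\delta,\quad a_3=C_{k-2}-3\delta,\quad a_4=C_{k-3}+3\delta,$$

the last only when $k\ge4$. Use the following points. Coordinate $m$ is written first, the others follow in a fixed order, and those not shown equal $L$.

| Case | Positive points | Negative points |
|---|---|---|
| $k\ge4$ | $(a_1;a_1,a_1,a_1)$, $(a_3;U,L,U)$ | $(a_4;a_1,a_1,U)$, $(a_2;U,L,a_1)$ |
| restricted | $(a_1;a_1,a_1)$, $(a_3;U,U)$ | $(a_2;a_1,U)$, $(a_2;U,a_1)$ |
| mixed | $(a_1;L,L)$ | $(a_2;U,U)$ |

Step-down accepts $H_m$ near each positive point and rejects it near each negative point. In the first two rows, every coordinate other than $m$ takes the same values at the positive points as at the negative points. Hence $\hat F_m$ vanishes on the other isolated axes. In the last row (b) is vacuous.

In all these constructions, the largest $m$th coordinate belongs to a single point, which is positive, and is at least $C_q+3\delta$. Outside the restricted case, the smallest belongs to a single point, which is negative, and is at most $C_q-3\delta$. Under the hypothesis of (a) we have $\theta/|\theta|\to se_m$, so the appropriate extreme point dominates the signed sum. This proves (a), because only $s=1$ can occur there in the restricted case.

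It remains to define $F_i$, $i=1,2$, in the mixed case. Consider the part of $E_i$ coming from the pair $\{i,3\}$. Let $\alpha_i^+(z_3)$ and $\alpha_i^-(z_3)$ be the integrals over $(z_1,z_2)$ of its positive and negative parts. These functions are bounded, have bounded support, and have equal integrals.

The vector $u_i$ lies in the $(z_1,z_2)$ plane. Let $\lambda_i^\pm$ be the uniform densities on the unit discs in that plane about $\pm Ku_i$. Take $K$ so large that $z_i$ is high on the first disc and low on the second. Set

$$F_i(z)=\lambda_i^-(z_1,z_2)\,\alpha_i^-(z_3)-\lambda_i^+(z_1,z_2)\,\alpha_i^+(z_3).$$

This has the signs required of a perturbation. On axis $3$, the terms of $E$ for the pair $\{1,2\}$ have zero transform, so $\hat F_i=-\hat E_i$. On axis $3-i$ we have $\theta_3=0$ and $\theta'u_i=0$, so $\hat F_i=0$. □

Put $B=E+F$. For each pair fix a down corner of level $q$, and let $M_h$ be the sum of the local modifications of scale $h$ at these corners. Define

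$$N(\mu,J,s)=\sup_{0<h\le h_0}\max\{0,-G_{M_h}(\mu,J,s)\}.$$

The supports and $L^1$ norms of the $M_h$ are bounded uniformly in $h$.

**Lemma 4.3.** *There is a $T$ such that $G_B\ge|\mu|^3N$ at all compatible triples with $|\mu|\ge T$.*

*Proof.* Suppose the inequality fails along a sequence with $|\mu|\to\infty$. We may assume that $J$ and $s$ are fixed and that $\mu/|\mu|\to\omega$. Put $\omega^*=\Sigma^{-1}\omega$. Eventually $|G_F|+|\mu|^3N\le e^{K|\mu|}$. Lemma 4.1 therefore shows that no index $l$ satisfies

$$\omega^*_l\ne0,\qquad J\ne\{l\},\qquad |\mu_{-l}|\ge1\ \text{ infinitely often}. \tag{4.3}$$

*Case 1: $\omega$ has at least two nonzero coordinates.* Then $|\mu_{-l}|\to\infty$ for every $l$. Since (4.3) is excluded, $J=\{l\}$ for some $l$, and $\omega^*$ is a multiple of $e_l$. So $\omega$ is a multiple of the nonnegative vector $\Sigma e_l$. It follows that $\omega_l$ and some other coordinate of $\omega$ are nonzero and of the same sign. This contradicts compatibility with $J=\{l\}$.

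*Case 2: $\omega=\pm e_m$, with $m$ not isolated.* Then $\omega_l^*\ne0$ for some $l\ne m$, and this $l$ is not isolated. Since (4.3) is excluded, $J=\{l\}$. By Lemma 3.2(a), every local modification has nonnegative gain, and so $N=0$.

By Lemma 4.2(c), $\hat F_l$ vanishes on axis $m$. The mean value theorem gives $|G_F|\le|\mu_{-m}|e^{K|\mu|}$. Also $\omega_m^*\neq0$, so Lemma 4.1(b) gives $G_E\ge|\mu_{-m}|e^{c|\mu|\log|\mu|}$. Thus $G_B\ge0$ eventually, a contradiction.

*Case 3: $\omega=\pm e_m$, with $m$ isolated.* If $J=\{m\}$, then $N=0$ and $G_E\ge0$ by Lemma 3.2(a), while $G_F>0$ eventually by Lemma 4.2(a). We may therefore suppose $J\ne\{m\}$. Since (4.3) is excluded, $|\mu_{-m}|<1$ eventually.

Let $E'$ be the part of $E$ on the rays in directions $\pm e_m$. Its pairs avoid $m$, so Lemma 3.2(b) shows that all its terms have nonnegative gain. By Lemma 4.1(b),

$$G_{E'}(\mu,J,s)\ge|\mu_{-m}|e^{c|\mu|\log|\mu|}. \tag{4.4}$$

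Put $\mu^\circ=\mu_me_m$. The triple $(\mu^\circ,J,s)$ is compatible. On the segment from $\mu^\circ$ to $\mu$, all coordinates of $\theta$ other than $\theta_m$ are bounded. On the supports of $B-E'$ and of the $M_h$, the coordinate $z_m$ is bounded, and moreover $|B-E'|\le Kf$. Differentiating under the integral sign, we find that $G_{B-E'}$ and $N$ change by at most $|\mu_{-m}|e^{K|\mu|}$ along the segment. These changes, even after multiplication by $|\mu|^3$, are eventually covered by (4.4).

At $\mu^\circ$, every local modification whose pair avoids $m$ has zero transform, and in particular so does $E'$. It therefore suffices, for a contradiction, to prove that eventually

$$G_B(\mu^\circ,J,s)\ge|\mu|^3N(\mu^\circ,J,s). \tag{4.5}$$

All quantities in the rest of the proof, apart from the factor $|\mu|^3$, are evaluated at $\mu^\circ$.

Suppose $m\notin J$. No pair containing $m$ is contained in $J$, so $N=0$ and $G_E\ge0$. Outside the mixed case, $G_F\ge0$ by Lemma 4.2(b) and (c), because $s\mu_m<0$. In the mixed case $J\subset\{1,2\}$, and $G_B=0$ by Lemma 4.2(c). So (4.5) holds.

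Suppose $m\in J$, so that $s=\operatorname{sign}\mu_m$. Put $W=\exp(C_q\theta_m+\delta|\theta_m|)$. A local modification of level $q$ whose pair contains $m$ is supported in $|z_m-C_q|\le\delta$. Hence $N\le KW$. Outside the mixed case we likewise have $|G_E|\le KW$, and $|\hat F_i|\le W$ for $i\ne m$. In the mixed case $\hat B_1=\hat B_2=0$, and $s\hat E_3\ge0$ by (3.2). In either case Lemma 4.2(a) gives

$$G_B\ge(e^{\delta|\theta_m|}-K)W .$$

Since $|\theta_m|\ge c|\mu|$, this proves (4.5). □

**Theorem 4.4.** *Under the assumptions of this section there is a perturbation $d$ satisfying (4.2) such that $G_d=0$ at $\mu=0$ and $G_d>0$ at every compatible triple with $\mu\ne0$. Thus $\psi$ is inadmissible in Problem I, and also in Problem II unless $r=k=3$ and $\Sigma$ is diagonal.*

*Proof.* Let $d^h=M_h+h^2B$. If $2h|\mu|\le c_0$, every term of $M_h$ has nonnegative gain. Some pair meets $J$ and contains an index maximizing $|\mu_i|$, so Lemma 3.2(b) gives

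$$G_{M_h}\ge ch|\mu|e^{-K|\mu|}.$$

Since every $\hat B_i(0)$ is zero, $|G_B|\le K|\mu|$ for $|\mu|\le T$. For $|\mu|\ge T$ we have $G_B\ge0$. Hence, for all small $h$,

$$G_{d^h}>0\qquad\text{when } 0<|\mu|\le c_0/(2h).$$

When $|\mu|>c_0/(2h)$ and $h$ is small, Lemma 4.3 gives

$$G_{d^h}\ge(h^2|\mu|^3-1)N\ge0 .$$

Now let $d$ be the sum of $h^{k+1}d^h$ over $h=2^{-\nu}$, for all sufficiently large integers $\nu$. Since $|M_h|\le Kh^{-k}$, the sum satisfies (4.2), and it has the stated gains. □

## 5. The admissible cases and the one-sided classification

In this section $d=(\psi^*-\psi)f$, where $\psi^*$ is at least as good as $\psi$. Thus $|d_i|\le f$, $G_d\ge0$ and $\int d_i=0$. In each case we prove that $d=0$. The first proof lets the parameter tend to infinity, as in Stein (1956) and CS (2005a, Theorem 5.3).

**Theorem 5.1.** *Let $k=2$ and $\sigma_{12}\ge0$. Step-down is admissible in Problems I and II, and step-up is admissible in Problem II.*

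*Proof.* By reflection it suffices to show that $d=0$ for step-down, using only the triples of Problem I. Let $t>0$ and $\beta=\sigma_{12}/\sigma_{22}\ge0$. At $\theta=(t,1)'$ we have $\mu\ge0$, so $\hat d_1+\hat d_2\ge0$. At $\theta=(t,-\beta t)'$ we have $\mu_1>0=\mu_2$, so $\hat d_2\le0$. With $y=z_2-C_1$, a positive combination of these inequalities is

$$\int e^{t(z_1-C_2)}\big[e^yd_1+(e^y-e^{-\beta ty})d_2\big]\,dz\ge0. \tag{5.1}$$

Since $d_2<0$ implies $y>0$, the bracket is at most $(2e^y+1)f$. The contribution of $\{z_1\le C_2\}$ is therefore bounded above uniformly in $t$.

On $\{z_1>C_2\}$ we have $d_1\le0$ and $yd_2\le0$. There the bracket is at most $-e^y|d_1|-|e^y-1||d_2|$. Letting $t\to\infty$ in (5.1) shows that $d=0$ on $\{z_1>C_2\}$. Similarly $d=0$ on $\{z_2>C_2\}$. Elsewhere both hypotheses are accepted, so $d_i\ge0$, and $\int d_i=0$ gives $d=0$. □

For $k=3$ we need a uniqueness lemma. Its proof is the Phragmén–Lindelöf argument familiar from the theorem of Hardy (1933).

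**Lemma 5.2.** *Suppose $|g(z)|\le Ke^{-az^2}$ on $(0,\infty)$ for some $a>0$, and $\Phi(t)=\int_0^\infty e^{tz}g(z)\,dz$ is bounded for $t\ge0$. Then $g=0$.*

*Proof.* The function $\Phi$ is entire. For a suitable $K$, it is bounded by $K$ on the closed left half-plane and on the real axis, and $|\Phi(x+iy)|\le Ke^{x^2/(4a)}$ everywhere.

For $\varepsilon>0$, the entire function $\Phi(w)e^{i\varepsilon w^2}$ has order at most two. It is bounded by $K$ on both sides of the sector $0\le y\le x/(8a\varepsilon)$, whose angle is less than $\pi/2$. By the Phragmén–Lindelöf principle it is bounded by $K$ throughout the sector. Letting $\varepsilon\to0$ bounds $\Phi$ in the first quadrant, and conjugation bounds it in the fourth.

Thus $\Phi$ is constant. The constant is zero, as one sees by letting $t\to-\infty$. Uniqueness of Fourier transforms gives $g=0$. □

**Lemma 5.3.** *In Problem II let $\Sigma$ be diagonal, and let $C$ be a real number.*

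(a) *If $d_m\le0$ on $\{z_m>C\}$, then $d_m=0$ there. Moreover, $\int_{\{z_m\in A\}}d_i\,dz=0$ for every $i$ and every Borel set $A\subset(C,\infty)$.*

(b) *If $d_m\ge0$ on $\{z_m<C\}$, then $d_m=0$ there.*

*Proof.* At $\theta=te_m$, $t>0$, we have $\hat d_i\le0$ for $i\ne m$ and $\sum_i\hat d_i\ge0$. The hypothesis of (a) gives $\hat d_m\le e^{Ct}$. Hence $|\hat d_i|\le e^{Ct}$ for every $i$. The contribution of $\{z_m\le C\}$ to $\hat d_i$ obeys the same bound. So

$$\int_{\{z_m>C\}}e^{t(z_m-C)}d_i(z)\,dz$$

is bounded for $t\geq 0$. By Lemma 5.2, the marginal of $d_i$ in coordinate $m$ vanishes on $(C,\infty)$. For $i=m$, the sign condition then gives $d_m=0$ there. Part (b) follows by reflection. □

**Theorem 5.4.** *Let $k=3$ and let $\Sigma$ be diagonal. Step-up and step-down are admissible in Problem II.*

*Proof.* By reflection we need only consider step-down. For a given $i$, denote the other two coordinates by $x$ and $y$. Then $H_i$ is rejected exactly when $z_i$ exceeds the threshold

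$$\begin{cases}C_3,&\max(x,y)\le C_3,\\ C_2,&\max(x,y)>C_3,\ \min(x,y)\le C_2,\\ C_1,&\max(x,y)>C_3,\ \min(x,y)>C_2.\end{cases}$$

Apply Lemma 5.3(a) with $C=C_3$, and (b) with $C=C_1$, to every coordinate. It follows that $d_i$ is supported in $\{C_1\le z_i\le C_3\}$. Hence $d_i\ge0$ on $Q=\{x,y\le C_3\}$ and $d_i\le0$ on $Q'=\{x,y>C_3\}$. The function

$$1_Q-1_{Q'}=1-1\{x>C_3\}-1\{y>C_3\}$$

integrates to zero against $d_i$, by Lemmas 2.1 and 5.3(a). So $d_i=0$ on $Q\cup Q'$.

Off $Q$ the threshold is at most $C_2$. Therefore $d_i\le0$ on $\{z_i>C_2\}$, for every $i$, and Lemma 5.3(a) now applies with $C=C_2$. In particular $d_i$ is supported in $\{C_1\le z_i\le C_2\}$.

At each point of the strip $\{C_2<x\le C_3\}$, either the point is in $Q$ or the threshold is $C_1$. So $d_i\le0$ on the strip. Its integral there is zero, and hence it vanishes there. The same holds with $y$ in place of $x$. On what remains the threshold is $C_2$, so $d_i\ge0$. Since $\int d_i=0$, we conclude that $d_i=0$. □

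**Theorem 5.5.** *Let $\Sigma$ be any positive definite matrix.*

(a) *In Problem I, Procedure 2.1 is admissible if and only if $k=r=2$ and $\sigma_{12}\ge0$.*

(b) *In Problem II, it is admissible if and only if either $k=2$ and $\sigma_{12}\ge0$, or $k=3$, $r\in\{1,3\}$ and $\Sigma$ is diagonal.*

*Proof.* By Theorem 3.4 we may assume that $\Sigma$ has no negative entry.

For (a), Theorem 3.3 covers $r<k$, Theorem 4.4 covers $r=k\ge3$, and Theorem 5.1 covers $r=k=2$.

For (b), Theorem 5.1 covers $k=2$. If $k\ge3$, reflection allows us to assume $r\ge2$, and Theorems 4.4 and 5.4 cover all cases. □

## 6. Two-sided alternatives

For independent variables, a logarithmic change of variable reduces inadmissibility in Problem III to inadmissibility in Problem I. This is the reason for the rapid decay in (4.2). For correlated variables we use the failure of convexity of acceptance sections, as in Matthes and Truax (1967) and CS (2008).

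**Theorem 6.1.** *In Problem III, Procedure 2.1 is admissible if and only if $k=r=2$ and $\sigma_{12}=0$.*

*Proof.* *Case 1: $\sigma_{ij}\ne0$ for some $i\neq j$.* Choose $p$ with $p_i=C_1$, with $|p_j|=C_1$ if $r=1$ and $|p_j|=C_2$ if $r\ge2$, and with all other coordinates high. Give $p_j$ the sign opposite to that of $\sigma_{ij}$.

Near $p$, $H_i$ is rejected exactly when $|z_i|>p_i$ and $|z_j|>|p_j|$. In the direction $u_i$, $|z_i|$ increases and $|z_j|$ decreases. So for small $h$, both points $p\pm hu_i$ are interior to the acceptance region of $H_i$. Choose $b$ interior to its rejection region and so close to $p$ that $b\pm hu_i$ remain interior to the acceptance region.

With uniform densities $\chi$ on balls of a small common radius, put

$$d_i=\chi_{b+hu_i}+\chi_{b-hu_i}-2\chi_b,$$

and let the other components be zero. Then $\hat d_i$ is a positive multiple of $\cosh(hx_i)-1$. Thus (2.1) leaves $R_0$ unchanged and reduces $R_1$ whenever $\mu_i\ne0$.

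*Case 2: $\Sigma$ is diagonal and $(k,r)\ne(2,2)$.* Put $Y_i=\log|Z_i|$. As a function of $Y$, the procedure is the one-sided Procedure 2.1 with critical values $\log C_j$. Apply Theorem 3.3 or 4.4 to that procedure, in Problem I with identity covariance. We obtain a perturbation $d$ which satisfies (4.2) and has positive gain at every compatible triple with nonzero parameter.

At $\mu=0$ the density $f_Y$ of $Y$ satisfies $f_Y(y)\ge c\exp(-Ke^{2|y|})$. So $d/f_Y$ is bounded, and $\psi^*=\psi+\varepsilon d(Y)/f_Y(Y)$ is a procedure for small $\varepsilon$. The likelihood ratio of $Y$ at $\mu$ is

$$\prod_{i=1}^k e^{-\mu_i^2/(2\sigma_{ii})}\cosh(\mu_ie^{y_i}/\sigma_{ii})=\sum_{n\in\{0,1,\dots\}^k}a_n(\mu)\,e^{2n'y}.$$

Here $a_n(\mu)>0$ if $n$ is supported in $S=\{i:\mu_i\ne0\}$, and $a_n(\mu)=0$ otherwise. Termwise integration is justified because $|d|\le Kf_Y$. The reductions in $R_0$ and $R_1$ are therefore

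$$\varepsilon\sum_na_n(\mu)G_d(2n,S^c,-1)\qquad\text{and}\qquad\varepsilon\sum_na_n(\mu)G_d(2n,S,1).$$

Whenever its index set is nonempty, each triple with $a_n(\mu)>0$ is compatible in Problem I. Both reductions are thus nonnegative. If $\mu\ne0$ the second is positive, and so is the first when some hypothesis is true.

*Case 3: $\Sigma$ is diagonal and $k=r=2$.* Let $\psi^*$ be at least as good as $\psi$, and put $d=(\psi^*-\psi)f$. By continuity, $\hat d_1+\hat d_2\ge0$ everywhere, and $\hat d_i\le0$ when $\mu_i=0$. Average the first inequality over $\theta=(\pm t,\pm1)'$, and the second, with $i=2$, over $\theta=(\pm t,0)'$. Combining them gives

$$\int\cosh(tz_1)\big[\cosh(z_2)\,d_1+(\cosh z_2-\cosh C_1)\,d_2\big]\,dz\ge0 .$$

Both terms in the bracket are integrable, and both are nonpositive on $\{|z_1|>C_2\}$. Dividing by $\cosh(tC_2)$ and letting $t\to\infty$ shows that $d=0$ there. Similarly $d=0$ on $\{|z_2|>C_2\}$. Elsewhere $d_i\ge0$, while $\int d_i=\hat d_i(0)\le0$. Hence $d=0$, and $\psi$ is admissible. □
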